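\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\pll}{\mathbin{\|}}

\begin{document}

\title{A short proof of the Royle--Sokal bound \\
       for the chromatic roots of series-parallel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Royle and Sokal showed that a loopless series-parallel graph of maxmaxflow
at most $\Lambda$, where $\Lambda \ge 2$, has no chromatic root with
$|q-1| \ge (\Lambda-1)/\log 2$, and that this extends to the multivariate
Tutte polynomial with edge weights in $[-1,0]$.
We give a short proof of both statements by induction on the number of
vertices. The proof also shows that the edge-disjoint paths in the
definition of maxmaxflow can be replaced by internally vertex-disjoint paths.
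\end{abstract}

\bigskip
\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
05C31 (Primary); 05C15, 05C40, 30C15, 82B20 (Secondary).

\section{Introduction}

How large the roots of a chromatic polynomial $P_G(q)$ can be is a question
of interest both in graph theory and in the study of the Potts model.
No bound holds for all graphs, or even for all series-parallel graphs:
Sokal \cite{Sokal_dense} showed that the chromatic roots of the latter are
dense in the region $|q-1| \ge 1$. On the other hand, he proved
\cite{Sokal_bounds} that a loopless graph of maximum degree $\Delta$ has all
its chromatic roots in a disc $|q| \le C\Delta$; the value $C = 4.25$ is now
known to suffice \cite{Bencs-Regts}.

Sokal \cite[Section~7]{Sokal_bounds} and Jackson and Sokal
\cite[Conjecture~1.1]{JS_maxmaxflow} conjectured that the maximum degree can
be replaced here by the {\em maxmaxflow}\/, which is the largest number of
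edge-disjoint paths joining two distinct vertices of the graph.
Royle and Sokal settled the series-parallel case. Their result applies to
the multivariate Tutte polynomial $Z_G(q,\bv)$, which reduces to $P_G(q)$
when every edge weight is $-1$:

\begin{theorem}[{Royle and Sokal \cite[Theorems~1.4 and 1.5]{RS}}]
\label{thm_RS}
Let $\Lambda \ge 2$ be an integer. If $G$ is a loopless series-parallel graph
of maxmaxflow at most $\Lambda$, with edge weights $v_e \in [-1,0]$, then
every complex root $q$ of $Z_G(q,\bv)$ satisfies
$|q-1| < (\Lambda-1)/\log 2$.
In particular, this holds for every chromatic root of $G$.
\end{theorem}

The only earlier proof that we know of is the one in
\cite{RS}.\footnote{Statements in \cite{RS} are cited by their numbers in the
arXiv version of July 2013.}
It follows the flow between the terminals up a decomposition tree of
2-terminal graphs, and assigns a region of the complex plane to each of the
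flow values $1,\ldots,\Lambda-1$. The radii of these regions are found by
solving a nonlinear recursion, and a second family of regions is built to
handle weights in $[-1,0]$.

Our purpose is to show that one can do without flows, decomposition trees and
families of regions. Given $\Lambda$, call a loopless graph
{\em admissible}\/ if it contains no subdivision of $K_4$ and no subdivision
of $K_2^{(\Lambda+1)}$, the graph formed by $\Lambda+1$ parallel edges.
The second condition says that no two vertices are joined by $\Lambda+1$
internally vertex-disjoint paths. We shall prove:

\begin{theorem}
\label{thm_main}
Let $\Lambda \ge 2$ be an integer. If $G$ is an admissible graph with edge
weights $v_e \in [-1,0]$, then every complex root $q$ of $Z_G(q,\bv)$
satisfies
\[
   |q-1| \;<\; \frac{\Lambda}{\log 2} - \frac{3}{2} \;.
\]
\end{theorem}

\noindent
This implies Theorem~\ref{thm_RS}, because the graphs considered there are
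admissible (Lemma~\ref{lem_graphs}) and $1/\log 2 < 3/2$.
The radius is the same as in the refined bound of \cite[Theorem~5.1]{RS},
but the class of graphs is larger: already for $\Lambda=3$ it contains graphs
of arbitrarily large maxmaxflow.

The idea is to eliminate one vertex at a time. We find a vertex with just two
neighbours, joined to each by a bundle of at most $\Lambda-1$ parallel edges,
and replace it by one edge. From then on the new edge counts as a
{\em single}\/ edge, however much flow it stands for. The induction therefore
needs only one set of allowed weights, and only one estimate, which treats a
whole bundle at once by the triangle inequality.

Several ingredients come from \cite{RS}: the use of the two discs
$|t| \le \rho^2$ and $|t| \le \rho$, where $t = v/(q+v)$ and $\rho = 1/|q-1|$
(Lemma~4.3 and Proposition~5.2 there); the extra path that turns $\Lambda$
into $\Lambda-1$ (Lemma~3.9); and the stability of the larger disc under
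parallel connection with a weight in $[-1,0]$ (Lemma~7.3).
Induction over a set of weights preserved by local reductions appears in
\cite[Section~4.1]{Sokal_bounds} and \cite{JS_zerofree}, and Bencs, Huijben
and Regts \cite[Section~3]{BHR} use a single invariant disc to exclude
chromatic roots of series-parallel graphs near
$(0,32/27) \setminus \{1\}$. None of these results is assumed below.
The only theorem that we use without proof is Dirac's classical theorem on
subdivisions of $K_4$.

The paper is organized as follows. Sections~\ref{sec_tutte} and
\ref{sec_graphs} collect the elementary facts that we need about $Z_G$ and
about admissible graphs. Section~\ref{sec_roots} contains the estimate and the
induction, which give a stronger result allowing some complex weights
(Theorem~\ref{thm_strong}). In Section~\ref{sec_radius} we deduce
Theorem~\ref{thm_main}.

\section{The multivariate Tutte polynomial}  \label{sec_tutte}

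In this section we recall the definition of $Z_G$ and three standard rules
for computing it (see \cite[Section~4]{Sokal_survey}). Graphs are finite,
have at least one vertex, and may have multiple edges.
For $G=(V,E)$ with complex weights $\bv = \{v_e\}_{e \in E}$, put
\begin{equation}
   Z_G(q,\bv) \;=\; \sum_{A \subseteq E} q^{k(A)} \prod_{e \in A} v_e \;,
\end{equation}
where $k(A)$ counts the components of $(V,A)$. We assume that $q \ne 0$.

\medskip\noindent
{\bf Factorization.}
If $G$ is the union of edge-disjoint subgraphs $G_1$ and $G_2$ that share
$j \le 1$ vertices, then $Z_G = q^{-j} Z_{G_1} Z_{G_2}$, since the numbers of
components in $G_1$ and $G_2$ add up to $k(A)+j$.

\medskip\noindent
{\bf Parallel reduction.}
A bundle of parallel edges with weights $v_1,\ldots,v_m$ can be replaced by
one edge of weight
\begin{equation}
   v_1 \pll \cdots \pll v_m \;:=\; \prod_{i=1}^m (1+v_i) \,-\, 1
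\end{equation}
with no change in $Z_G$. Indeed, $k(A)$ is affected only by whether or not
$A$ meets the bundle. For $m=0$ the weight is $0$.

\medskip\noindent
{\bf Series reduction.}
Suppose that a vertex $x$ meets exactly two edges $xa$ and $xb$, whose weights
$u$ and $w$ satisfy $q+u+w \neq 0$. Form $G'$ by deleting $x$ and adding a new
edge $ab$ of weight $uw/(q+u+w)$. Then $Z_G = (q+u+w) Z_{G'}$.
Indeed, using neither of the two edges or just one of them contributes
$q+u+w$ and amounts to omitting the new edge, while using both contributes
$uw$ and amounts to including it.

\medskip

For $v \neq -q$ we write $t(v) = v/(q+v)$ for the {\em transmissivity}\/
of $v$. Multiplying out shows that, for $u,w \neq -q$,
\begin{align}
   q\,(q+u+w)       &\;=\; (q+u)(q+w)\,[1 - t(u)t(w)] \;,
      \label{eq_ser} \\
   q\,[q+(u\pll w)] &\;=\; (q+u)(q+w)\,[1 + (q-1)t(u)t(w)] \;,
      \label{eq_par}
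\end{align}
and that, if also $q+u+w \neq 0$,
\begin{equation}
   t\Bigl(\frac{uw}{q+u+w}\Bigr) \;=\; t(u)\,t(w) \;.
   \label{eq_mult}
\end{equation}

\section{Series-parallel graphs and admissible graphs}  \label{sec_graphs}

As in \cite{RS}, a loopless graph is {\em series-parallel}\/ if it arises from
a forest by repeatedly subdividing an edge or doubling an edge.
Dirac's theorem \cite{Dirac} states that every simple graph of minimum degree
at least 3 contains a subdivision of $K_4$.

\begin{lemma}
\label{lem_graphs}
Let $\Lambda \ge 2$ be an integer.
\begin{itemize}
\item[(a)] A loopless series-parallel graph of maxmaxflow at most $\Lambda$
   is admissible.
\item[(b)] If an admissible graph contains a subdivision (possibly trivial)
   of a loopless graph $H$, then $H$ is admissible.
\item[(c)] A 2-connected admissible graph $G$ with at least three vertices has
   a vertex that has exactly two neighbours and is joined to each of them by
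   at most $\Lambda-1$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A forest contains no subdivision of $K_4$, and subdividing or doubling an
edge cannot create one. A subdivision of $K_2^{(\Lambda+1)}$ would give
$\Lambda+1$ edge-disjoint paths between two vertices.

(b) A subdivision of a subdivision is a subdivision.

(c) By Dirac's theorem, applied to the underlying simple graph, some vertex
$x$ has at most two neighbours. By 2-connectedness it has exactly two, say
$a$ and $b$, and $G-x$ contains a path from $b$ to $a$. This gives a path from
$x$ to $a$ through $b$. Together with $\Lambda$ edges $xa$, it would form a
subdivision of $K_2^{(\Lambda+1)}$. So there are at most $\Lambda-1$ edges
$xa$, and likewise for $xb$.
\end{proof}

\section{Excluding roots by eliminating vertices}  \label{sec_roots}

In this section we fix an integer $\Lambda \ge 2$ and a complex number $q$
with $|q-1|>1$, and we put $\rho = 1/|q-1|$. For $0<s<1$ let
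\begin{equation}
   D(s) \;=\; \{ v \in \C \colon\; |v| \le s\,|q+v| \}
        \;=\; \{ v \ne -q \colon\; |t(v)| \le s \} \;.
\end{equation}
This is a closed disc, being the image of $|t| \le s$ under the M\"obius map
$t \mapsto qt/(1-t)$. Our goal is the following:

\begin{theorem}
\label{thm_strong}
Suppose that $\rho^2 \le r < 1$ and
\begin{equation}
   (1+\rho)\,(1+r/\rho)^{\Lambda-1} \;\le\; 2\,(1+r)^{\Lambda-1} \;.
   \label{eq_hyp}
\end{equation}
Then $Z_G(q,\bv) \neq 0$ for every admissible graph $G$ whose edge weights
lie in $S = [-1,0] \cup D(r)$.
\end{theorem}

We first estimate the weight of a bundle.

\begin{lemma}
\label{lem_bundle}
With $r$ and $S$ as in Theorem~\ref{thm_strong}, if $0 \le m \le \Lambda-1$
and $v_1,\ldots,v_m \in S$, then $v_1 \pll \cdots \pll v_m \in D(\rho)$.
\end{lemma}

\begin{proof}
If $u \in [-1,0]$, then $u \pll w = (1+u)w + (-u)(-1)$ is a convex combination
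of $w$ and $-1$. Since $D(\rho)$ is convex and contains $-1$, we may discard
the weights that lie in $[-1,0]$ and assume that $t_i = t(v_i)$ satisfies
$|t_i| \le r$ for all $i$. Put
\[
   F(z) \,=\, \prod_{i=1}^m [1+(q-1)t_i z] \,=\, \sum_j c_j z^j \;, \qquad
   M(z) \,=\, (1+rz/\rho)^{\Lambda-1} \,=\, \sum_j C_j z^j \;.
\]
Then $c_0 = C_0 = 1$ and $|c_j| \le C_j$ for all $j$.
Let $\tau = 1/(1-q)$, so that $|\tau| = \rho$.
Because $1+v_i = [1+(q-1)t_i]/(1-t_i)$, the weight
$v = v_1 \pll \cdots \pll v_m$ satisfies $1+v = F(1)/F(\tau)$. Hence
\[
   v \,=\, \frac{F(1)-F(\tau)}{F(\tau)} \;, \qquad
   q+v \,=\, (q-1)\,\frac{F(\tau)-\tau F(1)}{F(\tau)} \;,
\]
and we must show that $|F(1)-F(\tau)| \le |F(\tau)-\tau F(1)|$.
The triangle inequality, which replaces $c_j$ by $C_j$ and $\tau$ by $\rho$
in the sums below, gives
\begin{align*}
   \left| \frac{F(1)-F(\tau)}{1-\tau} \right|
   &\;=\; \Bigl| \sum_{j \ge 1} c_j (1+\tau+\cdots+\tau^{j-1}) \Bigr|
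    \;\le\; \frac{M(1)-M(\rho)}{1-\rho} \;, \\[1mm]
   \left| \frac{F(\tau)-\tau F(1)}{1-\tau} \right|
   &\;=\; \Bigl| 1 - \sum_{j \ge 2} c_j (\tau+\cdots+\tau^{j-1}) \Bigr|
    \;\ge\; \frac{M(\rho)-\rho M(1)}{1-\rho} \;.
\end{align*}
Finally, $M(1)-M(\rho) \le M(\rho)-\rho M(1)$ is exactly
the hypothesis \eqref{eq_hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_strong}]
We use induction on the number of vertices. If $G$ has one vertex, then
$Z_G = q \neq 0$.

If $G$ has two vertices, then it has at most $\Lambda$ edges. Split them into
two bundles of at most $\Lambda-1$ edges each. By Lemma~\ref{lem_bundle} these
reduce to weights $u,w \in D(\rho)$. Then $Z_G = q\,[q+(u \pll w)]$, and this
is nonzero by \eqref{eq_par}, because $|(q-1)t(u)t(w)| \le \rho < 1$.

Now let $G$ have at least three vertices. If $G$ is disconnected or has a cut
vertex, we factorize $Z_G$ and apply the inductive hypothesis to the two
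smaller subgraphs. Otherwise, let $x$ be a vertex as in
Lemma~\ref{lem_graphs}(c), with neighbours $a$ and $b$.
By Lemma~\ref{lem_bundle}, the bundles $xa$ and $xb$ reduce to single edges
with weights $u,w \in D(\rho)$. Since $|t(u)t(w)| \le \rho^2 < 1$,
identity \eqref{eq_ser} shows that $q+u+w \neq 0$. Series reduction now gives
\[
   Z_G \;=\; (q+u+w)\, Z_{G'} \;,
\]
where $G'$ is $G-x$ with one new edge $ab$; any old edges $ab$ are kept as
they are. By \eqref{eq_mult}, the weight of the new edge lies in
$D(\rho^2) \subseteq S$. Moreover, $G'$ is loopless and $G$ contains a
subdivision of it, so $G'$ is admissible by Lemma~\ref{lem_graphs}(b).
As $G'$ has fewer vertices than $G$, we have $Z_{G'} \neq 0$, and hence
$Z_G \neq 0$.
\end{proof}

\section{The explicit radius}  \label{sec_radius}

For $r = \rho^2$, condition \eqref{eq_hyp} reads
\begin{equation}
   (1+\rho)^\Lambda \;\le\; 2\,(1+\rho^2)^{\Lambda-1} \;.
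   \label{eq_rho}
\end{equation}
Theorem~\ref{thm_main} therefore follows from Theorem~\ref{thm_strong} and
the next lemma.

\begin{lemma}
Let $\Lambda \ge 2$ be an integer, and let $\rho>0$ satisfy
$1/\rho \ge \Lambda/\log 2 - 3/2$. Then $\rho<1$ and \eqref{eq_rho} holds.
\end{lemma}

\begin{proof}
We have $1/\rho \ge 2/\log 2 - 3/2 > 1$. For $\Lambda=2$, inequality
\eqref{eq_rho} says that $(1-\rho)^2 \ge 0$.
For $\Lambda \ge 3$ we have $\rho < 0.36$. The bounds
$\log(1+\rho) \le \rho - \rho^2/2 + \rho^3/3$ and
$\log(1+\rho^2) \ge \rho^2 - \rho^4/2$ give
\begin{align*}
   0 \;<\; \frac{\Lambda}{\log 2} \, \log\frac{1+\rho}{1+\rho^2}
   &\;\le\; \Bigl(\frac1\rho + \frac32\Bigr)
       \Bigl(\rho - \frac{3\rho^2}{2} + \frac{\rho^3}{3}
                  + \frac{\rho^4}{2}\Bigr) \\
   &\;=\; 1 - \rho^2 \Bigl(\frac{23}{12} - \rho - \frac{3\rho^2}{4}\Bigr) \;.
\end{align*}
The last bracket exceeds $1.45 > 1/\log 2$. Therefore
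\[
   \Lambda \log\frac{1+\rho}{1+\rho^2}
   \;\le\; \log 2 - \rho^2 \;\le\; \log\frac{2}{1+\rho^2} \;,
\]
which is \eqref{eq_rho}.
\end{proof}

Theorems~\ref{thm_main} and \ref{thm_RS} are now proved.

\bigskip

{\bf Remarks.}
1. Theorem~\ref{thm_strong} also contains the refined statements
\cite[Theorems~5.1 and 7.1]{RS}. These assume that $\rho<1$ and
$\rho \le \rho^\star_\Lambda$, where $\rho^\star_\Lambda$ is the least
positive number giving equality in \eqref{eq_rho}, and they allow weights in
$[-1,0] \cup D(r)$ with
\[
   r \,=\, \rho\,\frac{X-1}{1-\rho X} \;, \qquad
   X \,=\, \Bigl(\frac{2}{1+\rho}\Bigr)^{1/(\Lambda-1)} \;.
\]
Inequality \eqref{eq_rho} is strict at $\rho=0$, so by continuity it holds
for $\rho \le \rho^\star_\Lambda$. Hence the increasing function
$s \mapsto (1+s/\rho)/(1+s)$ is at most $X$ at $s=\rho^2$. It is at least $X$
at $s=\rho$, and equals $X$ at $s=r$. Thus $\rho^2 \le r \le \rho$, and
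\eqref{eq_hyp} holds with equality.

2. Admissible graphs can have arbitrarily large maxmaxflow. Let $H_1$ be a
4-cycle, and obtain $H_{k+1}$ from $H_k$ by replacing every edge by two paths
of length two. (These are the diamond hierarchical graphs; see
\cite{Chio-Roeder} for their chromatic roots.) Then $H_k$ is simple and
series-parallel, its maxmaxflow is at least $2^k$, and each of its edges has
an end of degree~2. We claim that it is admissible for $\Lambda=3$.
This is clear for $H_1$. Assume it for $H_k$, and suppose that four internally
disjoint paths join $x$ to $y$ in $H_{k+1}$. Having degree at least 4, the
vertices $x$ and $y$ belong to $H_k$. The four paths project to internally
disjoint paths in $H_k$, which cannot all be distinct; so two of them project
to an edge $xy$. No third path projects to this edge, so the other two have
distinct projections that avoid it. Then $x$ and $y$ both have degree at least
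3 in $H_k$, a contradiction.

\end{document}
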